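\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\levy}{L\'{e}vy }
\newcommand{\p}{{\mathbb P}}
\newcommand{\e}{{\mathbb E}}
\newcommand{\D}{{\mathrm d}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\T}{{\mathcal T}}
\renewcommand{\a}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\n}{{(n)}}
\newcommand{\stab}{\stackrel{d_{st}}{\longrightarrow}}
\newcommand{\eqd}{\stackrel{{\rm d}}{=}}
\newcommand{\convd}{\stackrel{{\rm d}}{\to}}
\newcommand{\mean}{\text{\rm mean}}
\newcommand{\med}{\text{\rm med}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}
\title[Optimal estimators of the supremum: a short proof]{A short proof of the limit theorem for optimal estimators of the supremum of a L\'evy process}
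\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of the theorem of Ivanovs and Podolskij on the conditional mean and conditional median estimators of the supremum of a self-similar \levy process observed at high frequency. We rearrange the pieces of the path between observation times as in Feller's combinatorial lemma, which makes the conditional distribution function of the rescaled error monotone in the number of observations. One explicit inequality then controls the limit for all parameter values at once. The proof needs no tail estimates for bridges and no theory of processes conditioned to stay positive. The known limit theorem for the empirical maximum is obtained along the way.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The supremum of a stochastic process $(X_t)_{t\in[0,1]}$ is a basic quantity in finance, insurance and queueing, but the available data usually consist of the values $X_{i/n}$ on a fine grid. The obvious estimator is the largest observation. Its rescaled error was shown to converge by Asmussen, Glynn and Pitman~\cite{AGP} for a linear Brownian motion and by Ivanovs~\cite{I18} for a wide class of \levy processes, see also~\cite{BI} for a correction and for convergence of moments. This estimator is not optimal, which leads to the question:
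\begin{center}
\emph{How does the conditional law of the supremum, given the observations,\\ behave as $n\to\infty$?}
\end{center}

For self-similar \levy processes the answer is the main result of Ivanovs and Podolskij~\cite[Thm.\ 2]{IP}, restated below as Theorem~\ref{thm:max}. The conditional distribution function is a product of $n$ bridge probabilities. After rescaling it converges stably to an infinite product, and the conditional mean and median converge with it. The proof in~\cite[Appendices A and C]{IP} truncates the product and applies the limit theory of~\cite{I18} to the remaining factors. Most of the work goes into showing that truncation is uniformly negligible. This takes tail bounds for the supremum of a stable bridge, almost sure growth rates and increment bounds for stable processes conditioned to stay positive, and a summation over several scales, with separate cases according to the index and the signs of the jumps. We are not aware of another proof.

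The aim of this paper is to prove the full theorem without these tools. The argument has two ingredients. The first is a coupling in which increasing $n$ only adds factors to the product, so that the limit exists by monotonicity. The second is a bound, uniform in $n$, on the expected number of grid intervals in which the path exceeds the largest observation by a given amount. It follows from the strong Markov property, and it shows at once that the infinite product converges, that the supremum in the coupling is attained, and that the limiting conditional mean is finite when the index exceeds~$1$. The identification of the limit and the stability of the convergence are also read off from the coupling, so that no result of~\cite{AGP,BI,I18,IP} is used.

The coupling is classical. For random walks it is the rearrangement of Feller~\cite[XII.8, Lem.\ 3]{Feller}, which was extended to infinite horizon and to continuous time by Bertoin~\cite{Bertoin}. The continuous-time version, centred at the true supremum, is used in~\cite{BI} and~\cite{IP}. We apply the discrete version to whole pieces of the path, and so our coupling is centred at the largest \emph{observation}. It therefore keeps the grid fixed as $n$ grows, which is the source of monotonicity. The work closest in method is that of Pitman and Tang~\cite{PT}, who used the same nesting to obtain the limit of the extreme order statistics of a random walk. What we add is the inequality of Lemma~\ref{lem:main} and the passage from the coupling to the theorem.

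\bigskip
The setting and the results are given in \S\ref{sec:main}, and all proofs are in Appendix~\ref{sec:proofs}. References to~\cite{IP} follow its arXiv version. The separate results of that paper on local and occupation times are not considered here.

\section{Optimal estimation of the supremum}\label{sec:main}

Let $X$ be a non-monotone \levy process on $(\Omega,\F,\p)$ such that $(X_{ut})_{t\geq0}\eqd(u^{1/\a}X_t)_{t\geq0}$ for all $u>0$, where $\a\in(0,2]$. We write $[k:n]=\{k,\ldots,n\}$, $y_+=y\vee0$, and $\{x\}$ for the fractional part of~$x$. Put
\begin{gather*}
\overline X_t:=\sup_{s\leq t}X_s,\qquad \tau_t:=\inf\{s\in(0,t]:X_{s-}\vee X_s=\overline X_t\},\\
M_n:=\max_{i\in[0:n]}X_{i/n}.
\end{gather*}
All limits below are independent of~$\F$. Stable convergence $W_n\stab W$ then means that
\begin{equation}\label{eq:stable}
\e[g(W_n)Z]\to\e[g(W)]\,\e[Z]
\end{equation}
for every bounded continuous $g$ and every bounded $\F$-measurable~$Z$.

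\subsection{Preliminaries}\label{sec:prelim}
Besides the strong Markov property we use the following textbook facts, see~\cite{Kallenberg,Sato}.
\begin{itemize}
\item[(i)] $X_1$ has a strictly positive density on $\R$ \cite[p.\ 88]{Sato}, and $\e|X_1|<\infty$ when $\a>1$. Thus $\rho:=\p(X_t>0)$ lies in $(0,1)$ and does not depend on $t>0$.
\item[(ii)] By time reversal, $\overline X_1-X_1\eqd\sup_{t\leq1}(-X_t)$. By (i) and Blumenthal's zero--one law, $X$ enters both open half-lines immediately. Hence $\overline X_1>(X_1)_+$ and $\tau_1\in(0,1)$ a.s.
\item[(iii)] An event that is determined by an i.i.d.\ sequence and invariant under its finite permutations has probability $0$ or~$1$ (Hewitt--Savage).
\item[(iv)] If $\sigma$-fields $\T_k$ decrease to a trivial $\sigma$-field and $R$ is integrable, then $\e[R|\T_k]\to\e R$ in~$L^1$ (reverse martingale convergence).
\end{itemize}

The limit theorem is stated in terms of the process $\xi$ defined by the weak convergence in the Skorokhod topology
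\begin{equation}\label{eq:xi}
(\overline X_T-X_{\tau_T+t})_{t\in\R}\convd(\xi_t)_{t\in\R},\qquad T\to\infty,
\end{equation}
see~\cite{Bertoin}, where the path on the left is set to $\infty$ for $\tau_T+t\notin[0,T]$. We need nothing about $\xi$ beyond this definition.

\subsection{Optimal estimators}
Let $F(x,y):=\p(\overline X_1\leq x|X_1=y)$ be a regular conditional distribution function. Given the observations, the pieces of the path between them are independent bridges. By self-similarity the conditional distribution function of $\overline X_1-M_n$ is therefore
\[
H_n(x)=\prod_{j=0}^{n-1}F\left(n^{1/\a}(x+M_n-X_{j/n}),\,n^{1/\a}(X_{(j+1)/n}-X_{j/n})\right),\qquad x\geq0.
\]
The conditional mean and the conditional median of $\overline X_1$ are
\[
\overline T_n^\mean=M_n+\int_0^\infty(1-H_n(x))\D x,\qquad \overline T_n^\med=M_n+H_n^{-1}(1/2).
\]

\subsection{Limit theory}
Let $U$ be uniform on $(0,1)$, with $\xi$, $U$ and $\F$ independent, and define
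\begin{equation}\label{eq:VH}
V:=\min_{j\in\Z}\xi_{j+U},\qquad H(x):=\prod_{j\in\Z}F(x+\xi_{j+U}-V,\,\xi_{j+U}-\xi_{j+1+U}).
\end{equation}
In~\cite{IP} the continuous version of $F$ is used. The choice does not matter: two regular versions differ only for $y$ in a Lebesgue null set, and the proof shows that the second arguments of $F$ in $H_n$ and $H$ avoid any such set a.s.

\begin{theorem}[{\cite[Thm.\ 2]{IP}}]\label{thm:max}
Let $X$ be a non-monotone $1/\a$-self-similar \levy process. Almost surely, $H$ is continuous and strictly increasing on $[0,\infty)$, with $H(0)=0$ and $H(\infty)=1$. As $n\to\infty$,
\begin{equation}\label{eq:Hconv}
\left(n^{1/\a}(\overline X_1-M_n),\,(H_n(xn^{-1/\a}))_{x\geq0}\right)\stab\left(V,(H(x))_{x\geq0}\right)
\end{equation}
in the uniform topology, and
\begin{align}
n^{1/\a}(\overline X_1-\overline T_n^\mean)&\stab V-\int_0^\infty(1-H(x))\D x\qquad\text{if }\a\in(1,2],\label{eq:T1}\\
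n^{1/\a}(\overline X_1-\overline T_n^\med)&\stab V-H^{-1}(1/2).\label{eq:T2}
\end{align}
All the limits are finite a.s.
\end{theorem}

The proof also gives a non-asymptotic bound and convergence of moments. Related moment results are in~\cite{BI} for the estimator $M_n$ and in~\cite[Lem.\ 1]{IP} for the Brownian case.

\begin{corollary}\label{cor:moments}
For all $n\geq1$ and $x\geq0$,
\[
\p\left(n^{1/\a}(\overline X_1-M_n)>x\right)\leq\p(V>x)\leq\frac{\p(|X_1|>x)}{\rho(1-\rho)}.
\]
If $\a\in(1,2]$, $p\geq1$ and $\e|X_1|^p<\infty$, then the $p$th absolute moment of the left side of~\eqref{eq:T1} converges to that of the right side, which is finite.
\end{corollary}

\appendix
\section{Proofs}\label{sec:proofs}
By self-similarity, observing $X$ on $[0,1]$ with step $1/n$ amounts to observing it on $[0,n]$ with step~$1$. We work on the latter scale.

\subsection{Rearrangement of the path}
Cut $X$ into the i.i.d.\ pieces
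\[
C_j:=(X_{j-1+t}-X_{j-1})_{t\in[0,1]},\qquad j\geq1.
\]
Starting from the point $Y_0=0$, we glue them one at a time into a two-sided path~$Y$. The piece $C_n$ is attached at the \emph{left} end if $X_n>0$, and at the \emph{right} end otherwise. Pieces are translated but never reversed. After $n$ steps $Y$ is defined on $[-A_n,B_n]$, where
\[
A_n:=\#\{j\in[1:n]:X_j>0\},\qquad B_n:=n-A_n,
\]
and its total increment is $Y_{B_n}-Y_{-A_n}=X_n$. Read from left to right, this path is
\[
X^\n_t:=Y_{t-A_n}-Y_{-A_n},\qquad t\in[0,n].
\]
The next result is Feller's lemma, with pieces in place of increments.

\begin{lemma}\label{lem:feller}
For every $n$ we have $X^\n\eqd(X_t)_{t\in[0,n]}$. Almost surely, $A_n,B_n\uparrow\infty$ and $Y_j<0$ for all $j\in\Z\setminus\{0\}$. In particular, the largest of $X^\n_0,\ldots,X^\n_n$ has index~$A_n$.
\end{lemma}
\begin{proof}
Suppose that the pieces of $X^{(n-1)}$ are i.i.d.\ copies of~$C_1$. Appending $C_n$ gives an i.i.d.\ list of length~$n$. The pieces of $X^\n$ are obtained by permuting this list cyclically on the event $\{X_n>0\}$. This event is invariant under permutations of the list, so the law of the list is unchanged. The first claim follows by induction.

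If $X_n>0$, the new integer point of $Y$ has value $Y_{-A_n}=Y_{B_n}-X_n<Y_{B_n}$. If $X_n<0$, it has value $Y_{B_n}=Y_{-A_n}+X_n<Y_{-A_n}$. Thus each new value is below an earlier one, and by induction it is negative.

Finally, the events $\{X_n>0\text{ i.o.}\}$ and $\{X_n<0\text{ i.o.}\}$ have probabilities at least $\rho$ and $1-\rho$. By (iii) both have probability~$1$.
\end{proof}

\subsection{Regularity of the function $F$}
Only qualitative information on $F$ is needed, and only in its first argument. The cyclic shifts used below are a standard device for bridges, see e.g.~\cite{Knight}.

\begin{lemma}\label{lem:F}
For almost every $y$ the function $F(\cdot,y)$ is continuous, vanishes at $y_+$, and is strictly increasing on $[y_+,\infty)$.
\end{lemma}
\begin{proof}
Let $q\in(0,1/2)$. Given the increments of $X$ within $[q,1-q]$, the pair $(\sup_{[q,1-q]}X,\,X_1)$ is an invertible affine image of $(X_q,\,X_1-X_{1-q})$, and so it has a density. Since $\tau_1\in(0,1)$, almost surely $\overline X_1=\sup_{[q,1-q]}X$ for some rational~$q$. Hence $(\overline X_1,X_1)$ has a density. This gives continuity, and $F(y_+,y)=0$ follows from $\overline X_1\geq(X_1)_+$.

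Next we show that for each $\ep>0$
\begin{equation}\label{eq:positive}
F(y_++\ep,y)>0\qquad\text{for almost every }y.
\end{equation}
Put $D_t=X_t-tX_1$ for $t\in[0,1]$. For $u\in[0,1)$, interchanging the parts of $X$ on $[0,u]$ and $[u,1]$ gives the path $t\mapsto tX_1+D_{\{u+t\}}-D_u$. It has the same law and the same endpoint as $X$, and its supremum is at most $(X_1)_++\sup D-D_u$. Averaging over $u$ we obtain
\[
\p\left(\overline X_1\leq(X_1)_++\ep\,\middle|\,X_1\right)\geq\e\left[{\rm Leb}\{u\in[0,1):D_u>\sup D-\ep\}\,\middle|\,X_1\right].
\]
The set on the right has positive measure, because $D$ is right-continuous and $D_1=D_0$. This proves~\eqref{eq:positive}.

Now take rational $a,\ep>0$, and condition on $X_{1/2}=z\in(a,a+\ep)$ and $X_1=y<a$. The two halves of the path are independent bridges with increments $z>0$ and $y-z<0$. By~\eqref{eq:positive} and scaling, for almost every such $(z,y)$ both halves stay below $z+\ep$ with positive probability, and then $a<\overline X_1\leq a+2\ep$. As $(X_{1/2},X_1)$ has a strictly positive density, $F(a+2\ep,y)>F(a,y)$ for almost every $y<a$. Strict monotonicity follows.
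\end{proof}

\subsection{Proof of Theorem~\ref{thm:max}}
For $j\in\Z$ and $x\geq0$ let
\[
\phi_j(x):=F(x-Y_j,\,Y_{j+1}-Y_j).
\]
The walk $(X_i)_{i\geq1}$ determines the order of the pieces and the values $Y_j$, $j\in\Z$. Given this walk the pieces are independent bridges, and so $\phi_j(x)$ is the conditional probability that $\sup_{[j,j+1]}Y\leq x$.

\subsubsection{The main inequality}
This is the only estimate in the proof.

\begin{lemma}\label{lem:main}
For all $x\geq0$,
\[
\e\sum_{j\in\Z}(1-\phi_j(x))=\e\,\#\Big\{j\in\Z:\sup_{[j,j+1]}Y>x\Big\}\leq\frac{\p(|X_1|>x)}{\rho(1-\rho)}.
\]
\end{lemma}
\begin{proof}
The equality has just been explained. For the inequality we first show that, for $a,b\geq0$,
\begin{equation}\label{eq:updown}
\p(\overline X_1>a,\ \overline X_1-X_1>b)\leq\frac{\p(X_1>a)}{\rho}\cdot\frac{\p(X_1<-b)}{1-\rho}.
\end{equation}
Let $T=\inf\{t:X_t>a\}$, so that $\{\overline X_1>a\}=\{T<1\}$ a.s. On this event $X_T\geq a$, and $\overline X_1$ is the supremum over $[T,1]$. By the strong Markov property and scaling, given the path up to time $T<1$, the variable $\overline X_1-X_1$ is distributed as $(1-T)^{1/\a}$ times an independent copy of itself. Hence the left side of~\eqref{eq:updown} is at most $\p(\overline X_1>a)\,\p(\overline X_1-X_1>b)$. Given the same information, $X_1>X_T$ with probability~$\rho$, which yields L\'evy's inequality $\rho\,\p(\overline X_1>a)\leq\p(X_1>a)$. Applied to $-X$ and combined with (ii), it gives $(1-\rho)\,\p(\overline X_1-X_1>b)\leq\p(X_1<-b)$. This proves~\eqref{eq:updown}.

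By Lemma~\ref{lem:feller} and monotone convergence it is enough to bound $\sum_{j=1}^n\p(E_j)$ for each fixed $n$, where
\[
E_j:=\Big\{\sup_{[j-1,j]}X>x+\max_{i\in[0:n]}X_i\Big\}.
\]
We have $E_j=\{\sup C_j>a_j,\ \sup C_j-C_j(1)>b_j\}$ with
\[
a_j:=x+\max_{i\in[0:j-1]}(X_i-X_{j-1}),\qquad b_j:=x+\max_{i\in[j:n]}(X_i-X_j).
\]
Here $a_j$, $C_j$, $b_j$ are independent and $a_j,b_j\geq0$. With $\eta$ an independent copy of $X_1$, inequality~\eqref{eq:updown} gives
\[
\rho(1-\rho)\,\p(E_j)\leq\p(\eta>a_j)\,\p(\eta<-b_j).
\]
Regarding $\eta$ as one more step of the walk, we recognize the two factors as the probabilities of the independent events
\[
\{X_j>x+X_i\ \ \forall i\in[0:j-1]\}\quad\text{and}\quad\{X_j>x+X_i\ \ \forall i\in[j+1:n+1]\}.
\]
Their intersection $G_j$ says that $X_j$ exceeds all other values among $X_0,\ldots,X_{n+1}$ by more than~$x$. The events $G_1,\ldots,G_n$ are disjoint. We evaluate the probability of their union using the copy $X^{(n+1)}$ of~$X$. If one of them occurs for this copy, then $Y_{-1}<-x$ and $Y_1<-x$. But one of $Y_{-1},Y_1$ equals $-|X_1|$, because $C_1$ was attached at the origin (cf.~\cite[\S3.1]{PT}). Therefore
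\[
\rho(1-\rho)\sum_{j=1}^n\p(E_j)\leq\sum_{j=1}^n\p(G_j)\leq\p(|X_1|>x).\qedhere
\]
\end{proof}

\subsubsection{Almost sure convergence}
Define
\begin{align*}
V_n^*&:=\sup_{[-A_n,B_n]}Y, & H_n^*&:=\prod_{j=-A_n}^{B_n-1}\phi_j,\\
V^*&:=\sup_{\R}Y, & H^*&:=\prod_{j\in\Z}\phi_j.
\end{align*}
By Lemma~\ref{lem:feller}, $(V_n^*,H_n^*)$ is the left side of~\eqref{eq:Hconv} computed from the copy $(n^{-1/\a}X^\n_{nt})_{t\in[0,1]}$ of $(X_t)_{t\in[0,1]}$. Clearly $V_n^*\uparrow V^*$ and $H_n^*\downarrow H^*$.

\begin{lemma}\label{lem:as}
The following hold almost surely.
\begin{itemize}
\item[(a)] $Y\leq0$ outside a bounded interval, and $V_n^*=V^*\in(0,\infty)$ for all large~$n$.
\item[(b)] $H_n^*\to H^*$ uniformly on $[0,\infty)$, and $H^*$ is continuous and strictly increasing with $H^*(0)=0$ and $H^*(\infty)=1$.
\item[(c)] $(H_n^*)^{-1}(1/2)\to(H^*)^{-1}(1/2)<\infty$.
\item[(d)] If $\a>1$, then $\int_0^\infty(1-H_n^*(x))\D x\to\int_0^\infty(1-H^*(x))\D x<\infty$.
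\end{itemize}
\end{lemma}
\begin{proof}
Each $Y_{j+1}-Y_j$ is one of the increments $X_i-X_{i-1}$, so a.s.\ none of them lies in a given null set, such as the one excluded in Lemma~\ref{lem:F}. Moreover, $-Y_j\geq(Y_{j+1}-Y_j)_+$ by Lemma~\ref{lem:feller}. Hence every $\phi_j$ is continuous and strictly increasing on $[0,\infty)$ with $\phi_j(\infty)=1$, and $\phi_0(0)=F(0,Y_1)=0$.

(a) By Lemma~\ref{lem:main} with $x=0$, the path $Y$ exceeds $0$ in only finitely many unit intervals. It does so in $[0,1]$, since $\phi_0(0)=0$.

(b) By the same lemma $\sum_j(1-\phi_j(0))<\infty$, and so
\[
\sup_{x\geq0}|H_n^*(x)-H^*(x)|\leq\sum_{j\notin[-A_n,B_n)}(1-\phi_j(0))\to0.
\]
Thus $H^*$ is continuous, $H^*(0)=0$ and $H^*(\infty)=1$. For $x>0$ all factors $\phi_j(x)$ are positive and $\sum_j(1-\phi_j(x))<\infty$, which gives $H^*(x)>0$. For $0<x<x'$ we then have $H^*(x)/H^*(x')\leq\phi_0(x)/\phi_0(x')<1$.

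(c) This is immediate from (b).

(d) The integrals converge by monotone convergence. The limit is finite, because $1-H^*\leq\sum_j(1-\phi_j)$ and Lemma~\ref{lem:main} gives
\[
\e\int_0^\infty(1-H^*(x))\D x\leq\frac{\e|X_1|}{\rho(1-\rho)}<\infty.\qedhere
\]
\end{proof}

\subsubsection{Identification of the limit}
The uniform variable in~\eqref{eq:VH} appears because a shift of the grid does not change the law of the observations.

\begin{lemma}\label{lem:ident}
We have $(V^*,H^*)\eqd(V,H)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:as}(a) there is a first time $\sigma\in\R$ with $Y_{\sigma-}\vee Y_\sigma=V^*$. Put $\xi^*_t=V^*-Y_{\sigma+t}$ and $U^*=\{-\sigma\}$. Then $\xi^*_{j+U^*}=V^*-Y_{j+\lceil\sigma\rceil}$, so substituting $(\xi^*,U^*)$ into~\eqref{eq:VH} gives exactly $(V^*,H^*)$. It remains to show that $(\xi^*,U^*)\eqd(\xi,U)$.

Fix $k>0$ and consider
\[
\Lambda_n:=\left((\overline X_n-X_{\tau_n+t})_{|t|\leq k},\ \{-\tau_n\}\right).
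\]
The same functional of the copy $X^\n$ equals $((\xi^*_t)_{|t|\leq k},U^*)$ for all large $n$, by Lemma~\ref{lem:as}(a). So the law of $\Lambda_n$ converges to the law of this pair in total variation. As $k$ is arbitrary, \eqref{eq:xi} shows that $\xi^*\eqd\xi$.

For $h\in(0,1)$ let $\Lambda_n^h\eqd\Lambda_n$ be the same functional of $(X_{h+t}-X_h)_{t\geq0}$. On the event $\{k+1<\tau_{n+1}<n-k\}$, the suprema of $X$ over $[0,n]$ and over $[h,n+h]$ both occur at time $\tau_{n+1}$. Then $\Lambda^h_n$ is obtained from $\Lambda_n$ by adding $h$ modulo $1$ to the second component. The probability of this event tends to~$1$, because $\tau_{n+1}\eqd(n+1)\tau_1$ and $\tau_1\in(0,1)$. Consequently
\[
(\xi^*,\{U^*+h\})\eqd(\xi^*,U^*)\qquad\text{for all }h\in(0,1).
\]
Averaging over $h$ shows that $U^*$ is uniform and independent of~$\xi^*$.
\end{proof}

\subsubsection{Stable convergence}
Lemmas~\ref{lem:as} and~\ref{lem:ident} already give Theorem~\ref{thm:max} with convergence in law in place of stable convergence. For the last step, note that the limit is essentially determined by the first few pieces, whereas the rearranged path at macroscopic times depends on them only through their total increment.

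\begin{proof}[Proof of Theorem~\ref{thm:max}]
Let $W_n$ be the vector formed by the left sides of \eqref{eq:Hconv}--\eqref{eq:T2}, omitting \eqref{eq:T1} when $\a\leq1$. Its functional component takes values in the separable Banach space $C[0,\infty]$. Let $W_n^*$ be the same vector computed from the copy $(n^{-1/\a}X^\n_{nt})_{t\in[0,1]}$. Its components are
\[
V_n^*,\qquad H_n^*,\qquad V_n^*-\int_0^\infty(1-H_n^*(x))\D x,\qquad V_n^*-(H_n^*)^{-1}(1/2).
\]
By Lemmas~\ref{lem:as} and~\ref{lem:ident}, $H$ has the stated properties and $W_n^*$ converges a.s.\ to a finite limit $W^*$, distributed as the vector of the right sides.

We verify~\eqref{eq:stable}. By conditioning on $(X_t)_{t\leq1}$ and approximating in $L^1$, we may take $Z=z(X_{t_1},\ldots,X_{t_r})$ with $t_i\in(0,1]$ and $z$ measurable, $|z|\leq1$. Then
\[
(W_n,Z)\eqd(W_n^*,Z_n),\qquad Z_n:=z\left(n^{-1/\a}X^\n_{nt_1},\ldots,n^{-1/\a}X^\n_{nt_r}\right).
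\]
Since $g(W_n^*)\to g(W^*)$ boundedly, it suffices to prove that
\begin{equation}\label{eq:goal}
\e[RZ_n]\to0,\qquad\text{where }R:=g(W^*)-\e[g(W^*)].
\end{equation}

Fix an integer $k$ and let $\T_k:=\sigma(X_k,C_{k+1},C_{k+2},\ldots)$. For $n\geq k$ the pieces $C_1,\ldots,C_k$ fill the interval $[L,L+k]$ of the path $X^\n$, where $L=A_n-A_k$. This $L$ is $\T_k$-measurable, and so is the path $X^\n$ outside $(L,L+k)$, because its increment across the interval is~$X_k$. Let $Z_{n,k}$ equal $0$ if some $nt_i$ lies in $(L,L+k)$, and $Z_n$ otherwise. Then $Z_{n,k}$ is $\T_k$-measurable. Since $A_n\in[L,L+k]$,
\[
\p(Z_{n,k}\neq Z_n)\leq\sum_{i=1}^r\p(|A_n-nt_i|\leq k).
\]
If the maximum of $X_0,\ldots,X_n$ has index $j$, then so does the maximum of $X_0,\ldots,X_j$. By Lemma~\ref{lem:feller} this yields $\p(A_n=j)\leq\p(B_j=0)$, which tends to $0$ as $j\to\infty$. Hence $\p(Z_{n,k}\neq Z_n)\to0$ as $n\to\infty$, and
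\[
\limsup_{n\to\infty}|\e[RZ_n]|=\limsup_{n\to\infty}|\e[RZ_{n,k}]|\leq\e\big|\e[R|\T_k]\big|.
\]
The $\sigma$-fields $\T_k$ decrease, and their intersection is trivial by (iii). By (iv) the right side tends to $|\e R|=0$ as $k\to\infty$. This proves~\eqref{eq:goal} and the theorem.
\end{proof}

\subsection{Related results}
\begin{proof}[Proof of Corollary~\ref{cor:moments}]
We have $V_n^*\leq V^*\eqd V$, and $V^*>x$ implies that $Y$ exceeds $x$ in some unit interval. So the tail bound follows from Lemma~\ref{lem:main}. It shows that $V^*\in L^p$ whenever $X_1\in L^p$. Furthermore,
\[
\int_0^\infty(1-H_n^*(x))\D x=\e[V_n^*|(X_i)_{i\geq1}]\leq\e[V^*|(X_i)_{i\geq1}]\in L^p.
\]
By dominated convergence, the limits in Lemma~\ref{lem:as}(a) and (d) also hold in~$L^p$.
\end{proof}

\begin{thebibliography}{10}

\bibitem{AGP}
S.~Asmussen, P.~Glynn and J.~Pitman.
\newblock Discretization error in simulation of one-dimensional reflecting Brownian motion.
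\newblock {\em Ann. Appl. Probab.}, 5:875--896, 1995.

\bibitem{Bertoin}
J.~Bertoin.
\newblock Splitting at the infimum and excursions in half-lines for random walks and L\'evy processes.
\newblock {\em Stochastic Process. Appl.}, 47:17--35, 1993.

\bibitem{BI}
K.~Bisewski and J.~Ivanovs.
\newblock Zooming-in on a L\'evy process: failure to observe threshold exceedance over a dense grid.
\newblock {\em Electron. J. Probab.}, 25, 2020. arXiv:1904.06162.

\bibitem{Feller}
W.~Feller.
\newblock {\em An Introduction to Probability Theory and Its Applications, Vol.~II}.
\newblock Wiley, second edition, 1971.

\bibitem{I18}
J.~Ivanovs.
\newblock Zooming in on a L\'evy process at its supremum.
\newblock {\em Ann. Appl. Probab.}, 28:912--940, 2018.

\bibitem{IP}
J.~Ivanovs and M.~Podolskij.
\newblock Optimal estimation of some random quantities of a L\'evy process.
\newblock arXiv:2001.02517, 2020. Published as: Optimal estimation of the supremum and occupation times of a self-similar L\'evy process. {\em Electron. J. Stat.}, 16:892--934, 2022.

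\bibitem{Kallenberg}
O.~Kallenberg.
\newblock {\em Foundations of Modern Probability}.
\newblock Springer, second edition, 2002.

\bibitem{Knight}
F.~B. Knight.
\newblock The uniform law for exchangeable and L\'evy process bridges.
\newblock {\em Ast\'erisque}, 236, 1996.

\bibitem{PT}
J.~Pitman and W.~Tang.
\newblock Extreme order statistics of random walks.
\newblock arXiv:2007.13991, 2020.

\bibitem{Sato}
K.~Sato.
\newblock {\em L\'evy Processes and Infinitely Divisible Distributions}.
\newblock Cambridge University Press, 1999.

\end{thebibliography}

\end{document}
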